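# Fluctuations of Lam's random walk and independence in the multispecies exclusion process on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer and Linusson found the limiting direction of Lam's reduced random walk in $\tilde A_{n-1}$ and the limit shape of random $n$-cores. These are laws of large numbers for the currents of the multispecies TASEP on a ring. We determine all long-time joint cumulants of these currents, for every $n$ and every asymmetry $0\le q<1$. We obtain a closed formula for the full covariance matrix, and hence explicit central limit theorems for the walk and for $n$-cores. We also prove an independence theorem for the stationary TASEP, which yields all the conjectures in Ayyer and Linusson's paper.

## 1. Introduction

Fix $n\ge2$ and $0\le q<1$. The multispecies ASEP is a Markov chain on permutations $w=w_1\cdots w_n$, with positions read modulo $n$. The entries $w_i,w_{i+1}$ are exchanged at rate $1$ if $w_i>w_{i+1}$, and at rate $q$ otherwise. The case $q=0$ is the TASEP.

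Let $X_a(t)$ be the net number of steps to the left made by particle $a$ up to time $t$. Let $J_k(t)$ be the net number of leftward crossings of the bond $(n,1)$ by the particles $1,\dots,k$. Then $J_0=J_n=0$ and
$$X_a=n(J_a-J_{a-1})+O(1).$$
Put $J=(J_1,\dots,J_{n-1})$ and
$$\Lambda(\gamma)=\lim_{t\to\infty}t^{-1}\log\mathbb E\,e^{\gamma\cdot J(t)},\qquad \gamma\in\mathbb R^{n-1}.$$

We use the standard facts about additive functionals of finite irreducible chains. The function $\Lambda$ is the Perron eigenvalue of the tilted generator and is real analytic. Its derivatives at $0$ are the limits of $t^{-1}$ times the joint cumulants of $J(t)$. From any initial state, $J$ obeys a strong law with drift $\nabla\Lambda(0)$ and a functional central limit theorem with covariance $\nabla^2\Lambda(0)$. The problem is to compute these quantities.

### Previous results

**Laws of large numbers.** Lam [L] reduced the asymptotics of his walk, and of random $n$-cores, to the TASEP. Ayyer and Linusson [AL] proved his conjectured direction and limit shape. Bufetov and Pahuja [BP], using Pahuja's two-point correlations [Pa], extended this to $0\le q<1$. In our notation these results say that
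$$\frac{J_k(t)}t\to\phi_k=\frac{(1-q)k(n-k)}{n(n-1)},\qquad \frac{X_a(t)}t\to V_a=\frac{(1-q)(n+1-2a)}{n-1}.$$
Limiting directions in the other classical types are found in [AALP].

**Fluctuations.** A single $J_k$ is the current of a one-species process. Its variance was found in [DEM] for $q=0$ and in [DM] for general $q$, and its higher cumulants in [DL, Pr]. For $q=0$, the diffusion constant of one second-class particle is known (see [DE]), which gives the covariance of $J_k$ and $J_{k+1}$. Bethe equations for the two-species TASEP are in [C1]. For the periodic KPZ equation, Corwin, Gu and Sorensen [CGS] express the analogous covariance between different slopes in terms of a jointly invariant measure. I know of no earlier explicit formula for the full covariance matrix of $J$, even when $q=0$.

**Stationary correlations.** For $q=0$ write $E_{i_1,\dots,i_r}=\mathbb P(w_1=i_1,\dots,w_r=i_r)$ at stationarity. The paper [AL] computes these for $r=2$, and for five of the six orders when $r=3$. Decreasing words of any length are treated in [AaL]. Ayyer and Linusson conjectured that a block of small letters is independent of a following block of large letters. Independence statements of this kind were known on the infinite line [AAV], and a conditional version was known for two blocks that fill the ring [AS].

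### New results

Write $[m]_q=(1-q^m)/(1-q)$.

**Theorem 1 (covariance).** The vector $(J(t)-t\phi)/\sqrt t$ converges in law to a centred Gaussian vector with covariance matrix $C$. For $1\le k\le l\le n-1$ and $d=l-k$,
$$\boxed{\,C_{kl}=\frac{2}{n(n-1)}\sum_{j\ge1}j(j+d)\,\frac{[2j+d]_q}{[j]_q\,[j+d]_q}\;\frac{\binom n{k-j}\binom n{l+j}}{\binom nk\binom nl}\,}$$

The case $d=0$ is the formula of Derrida and Mallick.

The affine Hecke walk $w_t$ of [BP] is the chain on affine permutations that multiplies on the right by each simple reflection, at rate $1$ if the length increases and at rate $q$ otherwise. For $q=0$ its jump chain is Lam's reduced random walk. Up to scaling and translation, the vector $(w_t^{-1}(i))_{i=1}^n$ is the centre of the current alcove. Let $Y(t)$ be its decreasing rearrangement, that is, its image in the fundamental chamber.

Let $\xi$ be a centred Gaussian vector with
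$$\operatorname{Cov}(\xi_a,\xi_b)=n^2\,(C_{ab}-C_{a-1,b}-C_{a,b-1}+C_{a-1,b-1}),$$
where entries of $C$ with an index $0$ or $n$ are zero.

**Corollary 2 (the walk and $n$-cores).**

1. For $0\le q<1$, we have $(Y(t)-tV)/\sqrt t\Rightarrow\xi$.
2. Let $q=0$, let $Y_N$ be the value of $Y$ after $N$ steps of Lam's walk, and put $\ell(y)=\frac1n\sum_a(n+1-2a)y_a$. Then
$$\frac1{\sqrt N}\Big(Y_N-\frac{3N}{n+1}V\Big)\Rightarrow\sqrt{\frac3{n+1}}\Big(\xi-\frac{3\,\ell(\xi)}{n+1}V\Big).$$
3. Let $q=0$, and grow an $n$-core by adding all addable boxes of each residue at rate $1$. Let $\mathrm{box}_t(x)$ be its number of boxes of content $x$. If $V_{k+1}<\alpha_k<V_k$ for each $k$, then
$$\Big(t^{-1/2}\big[\mathrm{box}_t(\lfloor\alpha_kt\rfloor)-t\big(\phi_k-\tfrac kn\alpha_k-\max(-\alpha_k,0)\big)\big]\Big)_{k=1}^{n-1}\Rightarrow\mathcal N(0,C).$$

Thus $C$ is the covariance matrix of the displacements of the sides of the limiting polygon.

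Theorem 1 is the second-order term of a formula for all cumulants. For $I\subseteq\{1,\dots,n\}$ put
$$\psi_I(\gamma)=\prod_{\substack{i<j\\ i\notin I,\ j\in I}}\frac{(1-\zeta_{ij}q^{j-i-1})(1-\zeta_{ij}q^{j-i+1})}{(1-\zeta_{ij}q^{j-i})^2},\qquad \zeta_{ij}=e^{-(\gamma_i+\dots+\gamma_{j-1})},$$
with $0^0=1$. Let $e_r(z)=\binom{n-1}r+z\binom{n-1}{r-1}$, the elementary symmetric polynomial evaluated at $(z,1,\dots,1)$. Set $A_0=1$ and $A_n=z$, and consider the system
$$\sum_{|I|=r}\psi_I(\gamma)\prod_{i\in I}\frac{A_i}{A_{i-1}}=e_r(z),\qquad 1\le r\le n-1.\tag{1}$$
If $i\notin I$ and $i+1\in I$, then $\psi_I$ contains the factor $1-e^{-\gamma_i}$. So at $\gamma=0$ the system reads $A_r=e_r(z)$. By the implicit function theorem, this extends uniquely to an analytic solution $A_r(\gamma,z)$ near $(0,1)$.

**Theorem 3 (all joint cumulants).** For $\gamma$ near $0$ and $1\le k\le n-1$,
$$\frac{\partial\Lambda}{\partial\gamma_k}(\gamma)=\frac{(1-q)n}{n-1}\,\Big(z\frac{\partial}{\partial z}\Big)^2\log A_k(\gamma,z)\Big|_{z=1}.$$

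Each cumulant is therefore obtained by finitely many substitutions in (1). By analyticity and $\Lambda(0)=0$, the theorem determines $\Lambda$ everywhere.

The last result concerns the stationary TASEP. Fix $0\le k<l\le n$. Call the letters $\le k$ *low* and the letters $>l$ *high*. A *low pattern* is a word made of distinct low letters and a symbol $\circ$, meaning "not low". A *high pattern* is a word made of distinct high letters and $\circ$, now meaning "not high". A pair $(u,v)$ of a low and a high pattern is *admissible* if it contains fewer than $l-k$ symbols $\circ$ in total. Then $|u|+|v|\le n-1$.

**Theorem 4 (independence).** Let $q=0$ and let $(u,v)$ be admissible. At stationarity, the event that $u$ appears on a given arc is independent of the event that $v$ appears on the arc immediately following it.

**Corollary 5.** Conjectures 7.4 and 8.2–8.5 of [AL] hold. In particular,
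$$E_{i_1,\dots,i_r,j_1,\dots,j_s}=E_{i_1,\dots,i_r}\,E_{j_1,\dots,j_s}\quad\text{if }\min_b j_b>1+\max_a i_a,$$
and $E_{i_1,\dots,i_r}=n^{-r}$ whenever $i_{a+1}>i_a+1$ for all $a$.

**Sources of the method.** Both proofs use the polynomial solutions of the qKZ equations of Kasatani–Takeyama and Cantini–de Gier–Wheeler [KT, CGW], in the form given by Corteel, Mandelshtam and Williams [CMW]. It is a known principle that qKZ solutions degenerate to eigenvectors of transfer matrices [TV]. Algebraic systems like (1) also occur in the quantum–classical duality for twisted spin chains [BLZZ]. Our argument identifies the Perron eigenvalue directly and needs no completeness statement for the Bethe ansatz. The use of spectral parameters and divided differences for the TASEP follows Cantini [C2].

## 2. Quoted facts on Macdonald polynomials

We write $P_\lambda(x;p,q)$ for the monic Macdonald polynomial in $x_1,\dots,x_n$. Our $(p,q)$ is Macdonald's $(q,t)$. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
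$$T_i=q-\frac{qx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i).$$

**Fact A** [CMW, §1]. The multiline queue generating polynomials $F_\mu(x;p,q)$, indexed by the rearrangements $\mu$ of $\lambda$, sum to $P_\lambda$. They satisfy
$$T_iF_\mu=F_{s_i\mu}\ \ (\mu_i>\mu_{i+1}),\qquad T_iF_\mu=qF_\mu\ \ (\mu_i=\mu_{i+1}),$$
$$F_{\mu_n,\mu_1,\dots,\mu_{n-1}}(px_n,x_1,\dots,x_{n-1})=p^{\mu_n}F_\mu(x).\tag{2}$$
The denominators of their coefficients are products of factors $1-p^aq^f$ with $f\ge1$, so they are regular at $p=1$. At $p=x_1=\dots=x_n=1$, the ratios $F_\mu/P_\lambda$ form the stationary law of the ASEP, with larger parts corresponding to smaller letters.

**Fact B** [M, VI.4 and VI.6]. We have $P_{\lambda+(1^n)}=x_1\cdots x_nP_\lambda$ and $P_\lambda(x;1,q)=\prod_ke_k(x)^{\lambda_k-\lambda_{k+1}}$. The Pieri rule is
$$e_rP_\lambda=\sum_{|I|=r}P_{\lambda+\mathbf 1_I}\prod_{\substack{i<j\\ i\notin I,\ j\in I}}\frac{(1-p^{\lambda_i-\lambda_j}q^{j-i-1})(1-p^{\lambda_i-\lambda_j-1}q^{j-i+1})}{(1-p^{\lambda_i-\lambda_j}q^{j-i})(1-p^{\lambda_i-\lambda_j-1}q^{j-i})}.\tag{3}$$
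The product vanishes when $\lambda+\mathbf 1_I$ is not a partition, and those terms are omitted.

Let $\Psi$ be the column vector of the $F_\mu$, indexed by the corresponding words. Let $L_i$ be the generator of exchanges at the bond $(i,i+1)$, acting on column vectors of probabilities. If $f=F_\mu$ and $g=F_{s_i\mu}$ with $\mu_i>\mu_{i+1}$, then $g=T_if$ gives
$$s_if-f=\frac{x_{i+1}-x_i}{x_{i+1}-qx_i}(g-qf),\qquad s_i(f+g)=f+g.$$
If $\mu_i=\mu_{i+1}$, then $s_iF_\mu=F_\mu$. Hence
$$s_i\Psi=\Big(1+\frac{x_{i+1}-x_i}{x_{i+1}-qx_i}L_i\Big)\Psi.\tag{4}$$

## 3. Proof of Theorem 3

Put $p=e^{-\varepsilon}$ and $D=z\,\partial_z$. Let $\mathbb F$ be the field of meromorphic germs at $z=1$. All series in $\varepsilon$ below are formal, with coefficients in $\mathbb F$. The substitution $z\mapsto pz$ acts as $e^{-\varepsilon D}$.

For $m\in\mathbb Z_{\ge0}^{n-1}$, let $\lambda$ be the partition with $\lambda_k-\lambda_{k+1}=m_k$ and $\lambda_n=0$, and put
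$$P_m=P_\lambda(z,1,\dots,1;e^{-\varepsilon},q).$$
By Fact B this is a unit of $\mathbb F[[\varepsilon]]$. We compute how $P_m$ changes under a shift of $z$ and under a shift of $m$, and then use that the two shifts commute.

### Step 1. A transfer matrix

Put $g_a=\gamma_a+\dots+\gamma_{n-1}$, with $g_n=0$. Let $\tau$ send the basis vector $w_1\cdots w_n$ to $e^{-g_{w_n}}$ times the basis vector $w_nw_1\cdots w_{n-1}$. Define
$$K(\gamma,z)=\tau\,(1+bL_{n-1})\cdots(1+bL_1),\qquad b=\frac{1-z}{1-qz}.$$

Suppose all $m_k\ge1$, so that $\Psi$ is indexed by permutations. Write $\Psi(z)=\Psi(z,1,\dots,1)$. Move $z$ from the first position to the last using (4), and then apply (2). This gives
$$e^{-\varepsilon D}\Psi(z)=K(\varepsilon m,z)\,\Psi(z).\tag{5}$$

**Lemma 6.** For $z\ne1$ near $1$, the number $1$ is an algebraically simple eigenvalue of $K(0,z)$. Near $(\gamma,z)=(0,1)$, the matrix $K$ has an analytic eigenvector with entries summing to $1$. Its eigenvalue $\kappa$ is analytic and satisfies $\kappa(0,z)=1$ and
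$$D\log\kappa\,\big|_{z=1}=-\frac{n-1}{n(1-q)}\,\Lambda(\gamma).\tag{6}$$

*Proof.* For $i\le n-2$ we have $\tau L_i\tau^{-1}=L_{i+1}$. The matrix $L_n^\gamma=\tau L_{n-1}\tau^{-1}$ is the generator at the bond $(n,1)$, except that an exchange in which $c$ moves left and $a$ moves right has the extra weight $e^{g_c-g_a}$. This weight equals $e^{\gamma\cdot\Delta J}$. So
$$L^\gamma=L_1+\dots+L_{n-1}+L_n^\gamma$$
is the tilted generator, with Perron eigenvalue $\Lambda(\gamma)$.

Since $\tau^n=e^{-\sum g_a}$ is scalar, conjugation by $\tau$ permutes these $n$ summands cyclically. Therefore
$$K^n=e^{-\sum g_a}\big(1+b\,B(\gamma,b)\big),\qquad B(\gamma,0)=(n-1)L^\gamma,$$
where $B$ is polynomial in $b$ and commutes with $K$.

By irreducibility, $0$ is a simple eigenvalue of $B(0,0)$. It continues to an analytic simple eigenvalue $\eta(\gamma,b)$ of $B$, with an analytic eigenvector $\omega$ whose entries sum to $1$. We have $\eta(\gamma,0)=(n-1)\Lambda(\gamma)$. Since $K$ commutes with $B$, we have $K\omega=\kappa\omega$ with $\kappa$ analytic, and
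$$\kappa^n=e^{-\sum g_a}(1+b\eta).$$
At $z=1$ we have $b=0$ and $Db=-1/(1-q)$, which gives (6).

The columns of $K(0,z)$ sum to $1$, so $\kappa(0,z)=1$ and $\eta(0,b)=0$. For small $b\ne0$ it follows that $1$ is a simple eigenvalue of $K(0,z)^n$, and hence of $K(0,z)$. ∎

### Step 2. Shifting $z$

**Lemma 7.** There is $h\in\mathbb F[[\varepsilon,\gamma]]$ such that $h(0,\gamma)=\kappa$ and
$$h(\varepsilon,\varepsilon m)=\frac{e^{-\varepsilon D}P_m}{P_m}\qquad\text{for all }m\in\mathbb Z_{\ge1}^{n-1}.$$

*Proof.* Consider the following equations for a vector $\omega$ and a scalar $h$ over $\mathbb F[[\varepsilon,\gamma]]$:
$$K(\gamma,z)\,\omega=h\,e^{-\varepsilon D}\omega,\qquad \mathbf 1^{\mathsf T}\omega=1.\tag{7}$$
Let $K_0=K(0,z)$. Summing the entries of the constant term gives $h_0=1$. Then $\omega_0$ is the unique normalized fixed vector of $K_0$.

For each nonconstant monomial, its coefficients $\omega'$ and $h'$ must satisfy
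$$(K_0-1)\omega'-h'\omega_0=(\text{an expression in coefficients of lower degree}),\qquad \mathbf 1^{\mathsf T}\omega'=0.$$
By Lemma 6, $K_0-1$ is invertible over $\mathbb F$ on the vectors of sum zero. So (7) has exactly one solution.

The same argument gives uniqueness after the substitution $\varepsilon=0$, and after the substitution $\gamma=\varepsilon m$. In the first case Lemma 6 supplies a solution, with $h=\kappa$. In the second case (5) supplies the solution $\omega=\Psi/P_m$, $h=e^{-\varepsilon D}P_m/P_m$. ∎

### Step 3. Shifting $m$

Let $\mathbf e_r$ denote the $r$th unit vector.

**Lemma 8.** There are $\mathcal A_1,\dots,\mathcal A_{n-1}\in\mathbb F[[\varepsilon,\gamma]]$ such that $\mathcal A_r(0,\gamma)=A_r(\gamma,z)$ and
$$\mathcal A_r(\varepsilon,\varepsilon m)=P_{m+\mathbf e_r}/P_m\qquad\text{for all }m\in\mathbb Z_{\ge0}^{n-1}.$$

*Proof.* In the product in (3), replace $p^{\lambda_i-\lambda_j}$ by $\zeta_{ij}$ and the remaining $p^{-1}$ by $e^\varepsilon$. This defines a series $\tilde\psi_I(\varepsilon,\gamma)$. It equals the Pieri coefficient at $\gamma=\varepsilon m$, and it equals $\psi_I$ at $\varepsilon=0$. For $I=\{1,\dots,r\}$ it is $1$. For every other $I$ of size $r$ its constant term is zero.

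Put $a_r(m)=P_{m+\mathbf e_r}/P_m$ and $\delta_k=\mathbf 1_I(k)-\mathbf 1_I(k+1)$. When $\lambda+\mathbf 1_I$ is a partition, changing the coordinates of $m$ one at a time gives
$$\frac{P_{\lambda+\mathbf 1_I}}{P_\lambda}=z^{\mathbf 1_I(n)}\frac{P_{m+\delta}}{P_m}=z^{\mathbf 1_I(n)}\prod_{k=1}^{n-1}a_k(m+c_{I,k})^{\delta_k}.$$
Here the integer vectors $c_{I,k}$ do not depend on $m$, and each $m+c_{I,k}$ is nonnegative.

Define the $\mathcal A_r$ by
$$\mathcal A_r=e_r(z)-\sum_{\substack{|I|=r\\ I\ne\{1,\dots,r\}}}\tilde\psi_I\;z^{\mathbf 1_I(n)}\prod_{k=1}^{n-1}\mathcal A_k(\varepsilon,\gamma+\varepsilon c_{I,k})^{\delta_k}.\tag{8}$$
The series $\tilde\psi_I$ in this sum have no constant term. So (8) has a unique solution with constant terms $e_r(z)$, determined degree by degree.

After the substitution $\gamma=\varepsilon m$, equation (8) is the recursion that (3) gives for the $a_r(m)$. Induction on the power of $\varepsilon$, simultaneously for all $m$, shows that $\mathcal A_r(\varepsilon,\varepsilon m)=a_r(m)$. At $\varepsilon=0$, equation (8) is (1). ∎

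### Step 4. Compatibility

We claim that
$$\frac{e^{-\varepsilon D}\mathcal A_k}{\mathcal A_k}=\frac{h(\varepsilon,\gamma+\varepsilon\mathbf e_k)}{h(\varepsilon,\gamma)}.\tag{9}$$
By Lemmas 7 and 8, the two sides agree at $\gamma=\varepsilon m$ for every $m\in\mathbb Z_{\ge1}^{n-1}$. So each homogeneous component of their difference is a polynomial in $(\varepsilon,\gamma)$ vanishing at all the points $(1,m)$. Such a homogeneous polynomial is zero, which proves (9).

The coefficient of $\varepsilon$ in (9) gives
$$-D\log A_k=\partial_{\gamma_k}\log\kappa.$$
Both sides are analytic near $(0,1)$, so this is an identity of functions. Apply $D$, set $z=1$, and use (6). This proves Theorem 3. ∎

## 4. The central limit theorems

### Proof of Theorem 1

Put $s=(z-1)/n$, so that $e_r(z)=\binom nr(1+rs)$. Then $D^2\log e_k|_{z=1}=k(n-k)/n^2$, and Theorem 3 recovers the known drift $\nabla\Lambda(0)=\phi$.

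Let $k\le l$. Differentiate equation (1) with $r=l$ with respect to $\gamma_k$ at $\gamma=0$. The set $I=\{1,\dots,l\}$ contributes $\partial_{\gamma_k}A_l$. Another set $I$ contributes only if $k$ is the only index $i$ with $i\notin I$ and $i+1\in I$. These sets are
$$I_j=\{1,\dots,k-j\}\cup\{k+1,\dots,l+j\},\qquad 1\le j\le\min(k,n-l).$$

Put $f_i=1-q^i$ for $i\ge1$. Put $f_0=1$, which is the derivative at $0$ of the vanishing factor $1-e^{-\gamma_k}$. Telescoping twice gives
$$\partial_{\gamma_k}\psi_{I_j}(0)=\prod_{a=0}^{j-1}\prod_{c=1}^{j+d}\frac{f_{a+c-1}f_{a+c+1}}{f_{a+c}^2}=\prod_{a=0}^{j-1}\frac{f_a\,f_{a+j+d+1}}{f_{a+1}\,f_{a+j+d}}=\frac{f_{2j+d}}{f_j\,f_{j+d}}.$$
Consequently
$$\partial_{\gamma_k}\log A_l\,\big|_{\gamma=0}=-\sum_{j\ge1}\frac{f_{2j+d}}{f_jf_{j+d}}\;\frac{e_{k-j}(z)\,e_{l+j}(z)}{e_k(z)\,e_l(z)}.$$

Let $r_j=\binom n{k-j}\binom n{l+j}\big/\big(\binom nk\binom nl\big)$. Since $(k-j)(l+j)=kl-j(j+d)$,
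$$\frac{e_{k-j}\,e_{l+j}}{e_k\,e_l}=r_j\Big(1-\frac{j(j+d)\,s^2}{(1+ks)(1+ls)}\Big).$$
Applying $D^2$ at $z=1$ gives $-2j(j+d)r_j/n^2$. Theorem 3 now yields
$$C_{kl}=\partial_{\gamma_k}\partial_{\gamma_l}\Lambda(0)=\frac{2(1-q)}{n(n-1)}\sum_{j\ge1}j(j+d)\frac{f_{2j+d}}{f_jf_{j+d}}\,r_j,$$
which is the stated formula. ∎

**A direct check.** For $n=3$ there are two states up to rotation. With $x=e^{\gamma_1/3}$ and $y=e^{\gamma_2/3}$, the characteristic equation is
$$(\Lambda+2+q)(\Lambda+1+2q)=\Big(x+y+\frac q{xy}\Big)\Big(xy+\frac qx+\frac qy\Big).$$
It gives $C_{12}=\dfrac{2(1+q+q^2)}{27(1+q)}$, in agreement with Theorem 1.

**Large $n$.** Fix $q$. Suppose $k/n\to\rho\in(0,1)$ and $d/\sqrt{n\chi}\to\delta\in[0,\infty)$, where $\chi=\rho(1-\rho)$. We have
$$r_j=\prod_{i=1}^j\Big(1-\frac{d+2i-1}{l+i}\Big)\Big(1-\frac{d+2i-1}{n-k+i}\Big).$$
Thus $r_j\le e^{-j(j+d)/n}$, and $r_j\to e^{-y(y+\delta)}$ when $j/\sqrt{n\chi}\to y$. Dominated convergence gives
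$$\sqrt n\,C_{kl}\longrightarrow2(1-q)\chi^{3/2}\int_0^\infty y(y+\delta)\,e^{-y(y+\delta)}\,dy.$$
So the sides of the polygon decorrelate on the scale $l-k\asymp\sqrt n$.

### Proof of Corollary 2

(1) Theorem 1 gives a functional central limit theorem for $X$, with drift $V$ and the covariance of $\xi$. We use two results of Bufetov and Pahuja [BP, Proposition 3.6 and Lemma 3.3]:

- Almost surely, the coordinates of $Y(t)$ are more than $n$ apart for all large $t$.
- While they are so separated, the increments of $Y$ equal the particle displacements in a ring ASEP driven by the same clocks. (Their ring is the mirror image of ours.)

For each integer $T$, start this ring process at time $T$, from an arbitrary state if $Y(T)$ is not separated. Call its displacement vector $X^{(T)}$. With probability tending to $1$ as $T\to\infty$, we have $Y(t)=Y(T)+X^{(T)}(t-T)$ for all $t\ge T$. Hence $Y$ obeys the same strong law and functional central limit theorem as $X$.

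(2) The Coxeter length of $w$ is $\sum_{i<j}\big|\lfloor(w^{-1}(j)-w^{-1}(i))/n\rfloor\big|$, which equals $\ell(Y)+O(1)$. Also $\ell(V)=(n+1)/3$. So the time $t_N$ of the $N$th jump satisfies $t_N/N\to3/(n+1)$.

By the functional limit theorem, $Y_N=t_NV+\sqrt{t_N}\,\xi_N$ with $\xi_N\Rightarrow\xi$. Applying $\ell$ gives $N=t_N\ell(V)+\sqrt{t_N}\,\ell(\xi_N)+O(1)$. Substituting the resulting expression for $t_N$ into the term $t_NV$ proves the claim.

(3) Represent a partition $\lambda$ by beads at the points $\lambda_i-i+1$. The number of beads to the right of $x$ is $\mathrm{box}_t(x)+\max(-x,0)$. For an $n$-core the beads fill $n$ progressions $Z_a-n\mathbb Z_{\ge0}$, with $Z_1>\dots>Z_n$.

Suppose the clock of residue $i$ rings, with $Z_a\equiv i$ and $Z_c\equiv i+1$. If $a<c$, then $(Z_a,Z_c)$ becomes $(Z_a+1,Z_c-1)$. Otherwise nothing happens. The order of the $Z_a$ is preserved. Thus $Z_a(t)=Z_a(0)+X_a(t)$ for the mirror image of our TASEP.

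For $x=\lfloor\alpha_kt\rfloor$, almost surely $Z_{k+1}<x<Z_k$ for all large $t$. The number of beads to the right of $x$ is then
$$\frac1n\sum_{a\le k}(Z_a-x)+O(1)=J_k(t)-\frac{kx}n+O(1).$$
Theorem 1 finishes the proof. ∎

## 5. Independence

Throughout this section $q=0$ and $p=1$. Put
$$\theta_i=T_i=\frac{x_{i+1}}{x_i-x_{i+1}}(1-s_i),\qquad \pi_i=1+\theta_i.$$

### 5.1 An operator identity

In this subsection the variables are $x_0,\dots,x_M$, and any other variables are treated as constants. Put
$$\Theta_j=\theta_{j-1}\cdots\theta_0,\qquad \Pi_j=\pi_{M-1}\cdots\pi_j,\qquad(\sigma G)(x_0,\dots,x_M)=G(x_1,\dots,x_M,x_0),$$
with $\Theta_0=\Pi_M=1$.

**Lemma 9.** Let $F$ and $G$ be rational functions, with $F$ symmetric in $x_1,\dots,x_M$. Then
$$\sum_{j=0}^M\Theta_j\big[F\cdot\sigma\Pi_jG\big]=G\sum_{j=0}^M\Theta_jF.$$

*Proof.* Both sides are bilinear in $(F,G)$ over the field of symmetric rational functions of $x_0,\dots,x_M$. Put $y_i=1/x_i$. Using the standard monomial bases over that field, we may assume
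$$F=x_0^a\quad(a\ge0),\qquad G=y_0^{\beta_0}\cdots y_M^{\beta_M}\quad(0\le\beta_i\le M-i).$$

For integers $e$ and $f$,
$$\theta_j(x_j^ex_{j+1}^f)=\begin{cases}\ \ \sum_{f<i\le e}x_j^{e+f-i}x_{j+1}^i,&e\ge f,\\[2pt] -\sum_{e<i\le f}x_j^{e+f-i}x_{j+1}^i,&e<f.\end{cases}$$
Let $\mathcal E_j$ be the span of the Laurent monomials in $x_0,\dots,x_j$ whose exponent of $x_j$ lies in $[-(M-j),-1]$. In particular $\mathcal E_M=0$. The displayed formula gives:

- **(a)** $\pi_j(\mathcal E_j\,y_{j+1}^\beta)\subseteq\mathcal E_{j+1}$ and $\pi_j(y_{j+1}^\beta)\in y_j^\beta+\mathcal E_{j+1}$, for $0\le\beta\le M-j-1$.
- **(b)** $\theta_j(\mathcal E_j\,y_{j+1}^\beta)\subseteq\mathcal E_{j+1}$, for $1\le\beta\le M-j$.
- **(c)** $\theta_j(x_j^e\,y_{j+1}^\beta)\in y_j^\beta\,\pi_j(x_j^e)+\mathcal E_{j+1}$, for $e\ge0$ and $1\le\beta\le M-j$.

Repeated use of (a) shows that $\Pi_jG=0$ if $\beta_j\ge1$. If $\beta_j=0$, it shows that $\Pi_jG$ is obtained from $G$ by replacing $y_i$ with $y_{i-1}$ for each $i>j$. In that case
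$$\sigma\Pi_jG=y_1^{\beta_0}\cdots y_j^{\beta_{j-1}}\;y_{j+1}^{\beta_{j+1}}\cdots y_M^{\beta_M}.$$

Define $R_0=x_0^a$, $S_0=0$, and
$$R_{j+1}=\theta_j(R_j\,y_{j+1}^{\beta_j}),\qquad S_{j+1}=S_j\,y_j^{\beta_j}+\mathbf 1_{\{\beta_j=0\}}R_j,\qquad U_j=R_j+S_j.$$
Then $S_j$ involves only $x_0,\dots,x_{j-1}$. Since $\beta_M=0$, the left side of the lemma equals $U_M$.

Let $h_a$ be the complete symmetric polynomial, so that $\pi_jh_a(x_0,\dots,x_j)=h_a(x_0,\dots,x_{j+1})$. We show by induction that
$$U_j\in y_0^{\beta_0}\cdots y_{j-1}^{\beta_{j-1}}\,h_a(x_0,\dots,x_j)+\mathcal E_j.$$
This is clear for $j=0$. If $\beta_j=0$, then $U_{j+1}=\pi_jU_j$, and (a) gives the inductive step. If $\beta_j\ge1$, then (c) with $e=0$ gives $U_{j+1}\in\theta_j(U_jy_{j+1}^{\beta_j})+\mathcal E_{j+1}$, and (b) and (c) give the step.

Thus $U_M=G\,h_a(x_0,\dots,x_M)$. The case $G=1$ shows that $h_a(x_0,\dots,x_M)=\sum_j\Theta_jF$. ∎

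### 5.2 Stationary probabilities with parameters

Consider words of length $n$ with a fixed content, allowing repeated letters. Replace the distinct letters, from largest to smallest, by $0,1,2,\dots$. This turns a word $w$ into a rearrangement $\mu$ of a partition $\lambda$. Put
$$\nu_w(x)=F_\mu(x;1,0)/P_\lambda(x;1,0),\qquad \nu(\mathcal B)=\sum_{w\in\mathcal B}\nu_w.$$
At $x=(1,\dots,1)$ this is the stationary law. By (2), $\nu$ is invariant under simultaneous rotation of sites and variables, so indices may be read modulo $n$. We need three further properties.

**Exchange.** By (4), $\theta_i\nu_w$ equals $\nu_{s_iw}$, $0$ or $-\nu_w$, according as $w_i<w_{i+1}$, $w_i=w_{i+1}$ or $w_i>w_{i+1}$. Hence
$$\pi_i\,\nu(\mathcal B)=\nu(\mathrm{sort}_i^{-1}\mathcal B),\tag{10}$$
where $\mathrm{sort}_i$ puts the letters at sites $i,i+1$ in increasing order. If $\mathcal B$ depends only on the letters in an arc, then $\nu(\mathcal B)$ is symmetric in the variables outside that arc.

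**Merging and reflection.** The vector $\nu$ is the only vector of rational functions with sum $1$ that satisfies (4) and rotation invariance. Indeed, as in the derivation of (5), any such vector is fixed by a matrix $K(x)$ that specializes to $K(0,z)$ at $x=(z,1,\dots,1)$. The proof of Lemma 6 at $\gamma=0$ applies to every content. It shows that the fixed space of this specialization, and hence that of $K(x)$, is one-dimensional.

It follows that $\nu$ is compatible with merging consecutive letters. It is also invariant under the reflection that reverses the word, reverses the alphabet, and sends $x_i$ to $1/x_{n+1-i}$. Both operations preserve the characterizing relations. The reflection interchanges the roles of low and high patterns.

**Decreasing words.** Suppose $w$ is a rotation of a weakly decreasing word, and its letters, from smallest to largest, have multiplicities $m_1,\dots,m_s$. Then
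$$\nu_w=\prod_{r\in\{m_1,\ m_1+m_2,\ \dots,\ n-m_s\}}\frac{\prod_{i\in W_r}x_i}{e_r(x)},\tag{11}$$
where $W_r$ is the set of sites holding the $r$ smallest letters. This holds because such a word has exactly one Ferrari–Martin multiline queue, the one with all paths vertical ([FM]; see [AL, Theorem 2.2]). The denominator comes from Fact B.

### 5.3 Proof of Theorem 4

The cases $k=0$ and $l=n$ are trivial, so assume $1\le k<l<n$. Call an admissible pair *good* if $\nu(uv)=\nu(u)\nu(v)$ as rational functions, with the patterns placed on consecutive arcs. We prove that every admissible pair is good. The theorem follows by setting $x=(1,\dots,1)$.

**Step 1: the main identity.** Let $(u,v)$ be admissible, and suppose some low letter is missing from $u$. Let $c$ be the smallest such letter. Number the sites outside the arc of $u$ as $0,\dots,N$, so that $v=v_0\cdots v_{r-1}$ occupies $0,\dots,r-1$. Since $(uc,v)$ is admissible, $r\le N-1$. Put
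$$F=\nu(u,\ w_0=c),\qquad G=\nu(v).$$
The function $F$ is symmetric in $x_1,\dots,x_N$.

Define $v^{(j)}$ as follows:

- if $j\ge r$, then $v^{(j)}=v$;
- if $j<r$ and $v_j=\circ$, then $v^{(j)}$ is $v$ with that symbol deleted;
- if $j<r$ and $v_j$ is high, then $v^{(j)}$ is an impossible pattern, of weight $0$.

When $u$ occurs, $c$ is the smallest letter on the sites $0,\dots,N$. By the exchange property, $\Theta_j$ moves it from site $0$ to site $j$. Therefore
$$\Theta_jF=\nu(u,\ w_j=c),\qquad \Theta_j\,\nu(u\,c\,v^{(j)})=\nu(uv,\ w_j=c).\tag{12}$$

Let $M\in\{N-1,N\}$. We claim that for $0\le j\le M$,
$$\Pi_jG=\nu(v^{(j)}\text{ starting at site }0).\tag{13}$$
For $j\ge r$ this holds because $G$ is symmetric in $x_j,\dots,x_M$.

Let $j<r$, and merge the $l$ letters that are not high into one smallest letter $\circ$. By (10), $\Pi_jG$ is the weight of the words $w$ for which
$$w'=\mathrm{sort}_j\,\mathrm{sort}_{j+1}\cdots\mathrm{sort}_{M-1}(w)$$
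shows $v$ at site $0$. There are two cases.

- Suppose $w$ has a $\circ$ among the sites $r-1,\dots,M$. The sorting carries it to site $j$, so $w'$ begins with $w_0\cdots w_{j-1}\circ w_j\cdots w_{r-2}$. Thus $w'$ shows $v$ exactly when $w$ shows $v^{(j)}$.
- Suppose $w$ has no $\circ$ on those sites. Then neither does $w'$. If $w'$ showed $v$, or $w$ showed $v^{(j)}$, the number of letters $\circ$ on the whole ring would be at most $|u|+\#_\circ(v)+1$. Since $u$ misses a low letter, this is at most $k+\#_\circ(u)+\#_\circ(v)<l$, a contradiction.

This proves (13). By rotation invariance and symmetry in the variables outside the pattern, $\sigma\Pi_jG$ is the weight of $v^{(j)}$ starting at site $1$. Lemma 9 and (12) now give
$$\sum_{j=0}^M\Theta_j\big[\nu(uc)\,\nu(v^{(j)}\text{ at site }1)\big]=\nu(v)\sum_{j=0}^M\nu(u,\ w_j=c),\qquad M\in\{N-1,N\}.\tag{14}$$

**Step 2: three rules.**

**(R1)** *If $(uc,v^{(j)})$ is good for every possible $v^{(j)}$, then $(u,v)$ is good.* Take $M=N$ in (14). By (12) the left side is $\nu(uv)$, and the right side is $\nu(v)\nu(u)$.

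**(R2)** *If $(uc,v)$ is good, then $(cu,v)$ is good.* Subtract the case $M=N-1$ of (14) from the case $M=N$, and use (12). Site $N$ is the site immediately before the arc of $u$.

**(R3)** *Goodness is preserved when two adjacent low letters of $u$ in increasing order are exchanged.* Apply the corresponding $\theta_i$. It commutes with multiplication by $\nu(v)$, which is symmetric in those two variables.

The mirror images of these rules hold for high patterns, by reflection. The pairs $(uc,v^{(j)})$ in (R1) are admissible and contain one more low letter than $(u,v)$, with the same high letters. By (R1) and its mirror image, it suffices to treat pairs containing all the low and all the high letters.

**Step 3: complete pairs.** For such a pair, the three events specify the positions of all the low letters, of all the high letters, and of both. So goodness depends only on the cyclic word
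$$c_1\circ^{j_1}c_2\circ^{j_2}\cdots c_k\circ^{j_k}\;a_1\circ^{i_1}a_2\cdots a_{n-l}\;\circ^{g},\qquad g\ge1.\tag{15}$$
Here the $c$'s are the low letters, the $a$'s are the high letters, and $\circ$ stands for a letter in $\{k+1,\dots,l\}$. The condition $g\ge1$ follows from admissibility.

First consider the word
$$k\,(k-1)\cdots1\;\;n\,(n-1)\cdots(l+1)\;\circ^{\,l-k}.$$
It is a rotation of a weakly decreasing word. In (11), its weight is the product over $r\in\{1,\dots,k\}\cup\{l,\dots,n-1\}$. By merging, the weight of its low pattern is the product over the first of these sets, and the weight of its high pattern is the product over the second. The two sets are disjoint because $k<l$. So this word is good.

Rule (R2) rotates the block of low letters, and (R3) exchanges increasing neighbours in it. The TASEP on a ring of $k$ sites is irreducible, so these moves produce every order of the low letters. The same applies to the high letters. Hence every word $c_1\cdots c_k\,a_1\cdots a_{n-l}\,\circ^{l-k}$ is good.

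It remains to insert the gaps. We may pad the low pattern on the left with symbols $\circ$ taken from the final run, provided at least one remains. Rule (R2) therefore lets us move the last low letter to the front, leaving any chosen number of symbols $\circ$ after it, subject to that proviso.

Move $c_k,c_{k-1},\dots,c_1$ in turn, with gaps $j_k,j_{k-1},\dots,j_1$. Then use the mirror rule to move $a_1,a_2,\dots$ in turn to the back, with gaps $0,i_1,i_2,\dots$ before them. The result is the word (15). At every stage at least $g\ge1$ symbols remain in the final run. So (15) is good, and Theorem 4 follows. ∎

### 5.4 Proof of Corollary 5

Theorem 4 for patterns without $\circ$ is the two-block formula, which is Conjecture 8.5 of [AL]. Conjecture 8.3 is the case $s=1$. Conjecture 8.2, the formula $n^{-r}$, follows by induction.

Conjecture 8.4 states that
$$\mathbb P(w_1=i_1,\dots,w_r=i_r,\ w_b=j)=\tfrac1nE_{i_1,\dots,i_r}\qquad\text{if }b>r\text{ and }j>b-r+\max_a i_a.$$
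Take $k=\max_a i_a$ and $l=j-1$, and sum Theorem 4 over all low patterns on the $b-r-1$ intermediate sites. These pairs are admissible because $b-r-1<l-k$.

Conjecture 7.4 gives $E_{a,j,c}$ for $a<j<c$. We use the following formulas of [AL, §§4 and 7]:
$$E_{c,a}=\frac{2(c-a)}{n^2(n-1)},\qquad E_{i,i+1}=\frac{n-1+i(n-i)}{n^2(n-1)},\qquad E_{c,j,a}=\frac{6(j-a)(c-a)(c-j)}{n^3(n-1)^2(n-2)}.$$
If $a<j-1$ or $c>j+1$, the two-block formula gives $E_{a,j,c}=nE_{a,j}E_{j,c}$. This is the conjectured value in the first three cases. The remaining case is
$$E_{i,i+1,i+2}=nE_{i,i+1}E_{i+1,i+2}+\frac{2i(i+1)(n-i)(n-i-1)}{n^3(n-1)^2(n-2)}.\tag{16}$$

Put $j=i+1$ and condition on $w_2=j$. The events $\{w_1<j\}$ and $\{w_3>j\}$ have the same covariance as their complements. Hence
$$\sum_{a<j<c}\big(E_{a,j,c}-nE_{a,j}E_{j,c}\big)=\sum_{a<j<c}\big(E_{c,j,a}-nE_{c,j}E_{j,a}\big).$$
On the left only the term $(a,c)=(i,i+2)$ survives. Summing the formulas above, the right side equals
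$$\frac{i(i+1)(n-i)(n-i-1)}{n^3(n-1)^2}\Big(\frac n{n-2}-1\Big).$$
This proves (16). ∎
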